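\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bt}{\mathbf t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbR}{\mathbb R}
\newcommand{\un}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ep}{\varepsilon}
\newcommand{\Exc}{\mathtt{Exc}}
\newcommand{\Lf}{\mathtt{Lf}}
\newcommand{\Br}{\mathtt{Br}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\nr}{\bN_{\rm nr}}
\newcommand{\Ge}{\Gamma_{\! e}}

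\begin{document}

\title{\textsc{Decomposition of L\'evy trees along their longest subtrees with $k$ leaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-diameter of a real tree is the largest length of a subtree spanned by $k$ points. For $k=2$ it is the diameter: Duquesne and Wang found its law for L\'evy trees and decomposed these trees along it. We extend both results to every $k$, under the same assumptions. The longest subtree with $k$ leaves is unique. Once the excursion measure is divided by the total mass, this subtree has an explicit density in product form, and the rest of the tree consists of a Poisson family of forests along its edges and of independent forests at its vertices. For stable trees of unit mass, we deduce that its combinatorial shape has the same law as that of a subtree spanned by random leaves, and we obtain the asymptotics of the right tail of the $k$-diameter, with the constant. In the Brownian case the mean $k$-diameter is $2\sqrt\pi\,(k-\frac23)\binom{2k-2}{k-1}4^{1-k}$, which for $k=2$ is Szekeres' value $\frac43\sqrt\pi$.
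\end{abstract}

\section{Introduction and main results}

L\'evy trees, constructed by Le Gall \& Le Jan \cite{LGLJ} and studied in Duquesne \& Le Gall \cite{DLG}, describe large Galton--Watson trees. They include the Brownian tree of Aldous \cite{Al1,Al3} and the stable trees. Two decompositions of a L\'evy tree along an extremal path are known. Abraham \& Delmas \cite{AD} treat the longest path issued from the root, extending Williams' decomposition. Duquesne \& Wang \cite{DW} treat the longest of all paths and compute the law of its length, the diameter. In the Brownian case that law goes back to Szekeres \cite{Sz} (see also Wang \cite{W1}). Wang \cite{W2} later showed that the trees in the decomposition of \cite{DW} are scaling limits of unrooted plane trees with a given diameter.

In this article we replace the longest path by the longest subtree with $k$ leaves, for arbitrary $k\geq 2$. For graphs, its length is the Steiner $k$-diameter of Chartrand, Oellermann, Tian \& Zou \cite{COTZ}. Theorem \ref{law} gives the law of this length and Theorem \ref{dec} gives the decomposition of the L\'evy tree along the subtree. The case $k=2$ is due to \cite[Theorems 1.1 and 1.2]{DW}, and our proof starts from it. To our knowledge, neither result was known for any $k\geq 3$, even for the Brownian tree. We then apply the decomposition to stable trees conditioned by their mass (Theorem \ref{stable}, Proposition \ref{brown} and Theorem \ref{tails}). Related work on rooted trees is discussed in Remark \ref{related}. We begin with the notation that the statements require.

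\paragraph{Real trees and coding functions.}
A \textit{coding function} is a continuous function $H:\bbR_+\to\bbR_+$ with compact support and $H_0=0$, other than the null function $\zero$. Its lifetime is $\zeta=\zeta_H=\sup\{s:H_s>0\}$ and its height is $\Gamma=\Gamma(H)=\max H$. We put $\zeta_\zero=\Gamma(\zero)=0$. The quotient of $[0,\zeta]$ by the pseudometric
$$d_H(s,s')=H_s+H_{s'}-2\min_{[s\wedge s',s\vee s']}H$$
is a compact real tree $(\cT,d)=(\cT_H,d_H)$. We write $p:[0,\zeta]\to\cT$ for the projection. The root is $p(0)$, and the mass measure is the image of Lebesgue measure under $p$. The degree $\deg x$ of a point $x$ is the number of components of $\cT\setminus\{x\}$. The sets $\Lf(\cT)$ of leaves and $\Br(\cT)$ of branching points consist of the points of degree $1$ and of degree at least $3$. Let $\Exc$ be the set of coding functions whose mass measure is diffuse and carried by the leaves.

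An element of $\Exc\cup\{\zero\}$ is also called a \textit{forest}. Its \textit{excursions} are its excursions above $0$, and $\oplus$ denotes concatenation. The tree re-rooted at $p(s_0)$ is coded by $H^{[s_0]}_s=d_H(s_0,s_0+s \bmod \zeta)$, $s\in[0,\zeta]$.

\paragraph{The $k$-diameter.}
For a finite set $A\subset\cT$, let $\Sp(A)$ be the smallest connected set that contains $A$, and let $\ell(\Sp(A))$ be its total length. For $k\geq2$ we set
\begin{equation}\label{Dk}
D_k:=\max_{\#A\leq k}\ell(\Sp(A))=\max_{0\leq s_1\leq\dots\leq s_k\leq\zeta}\ \frac12\sum_{i=1}^k d_H(s_i,s_{i+1}),\qquad s_{k+1}:=s_1 .
\end{equation}
The two expressions agree because the tour $p(s_1),\dots,p(s_k),p(s_1)$ covers each edge of the spanned subtree twice. Thus $D_2$ is the diameter, $D_k\leq k\Gamma$, and $D_k$ is a continuous function of $H$ for the uniform norm. We also set
$$\ep_2:=\tfrac12D_2\qquad\textrm{and}\qquad\ep_k:=D_k-D_{k-1},\quad k\geq3 .$$

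\paragraph{Frames and glueing.}
Let $\bbS_k$ be the finite set of plane trees with $k$ leaves and no vertex of degree $2$, in which one leaf, the \textit{origin}, is distinguished. A \textit{$k$-frame} $\bt$ is a \textit{shape} $\fs\in\bbS_k$ together with positive edge lengths. We regard it as a real tree, with length measure $\ell$ and total length $L=L(\bt)$. If $E(\fs)$ is the number of edges of $\fs$, the set $\bbF_k$ of $k$-frames is the disjoint union of the orthants $(0,\infty)^{E(\fs)}$, and $d\bt$ stands for Lebesgue measure on it. A $2$-frame is a segment $[0,r]$.

An edge is \textit{external} if it contains a leaf. Let $\ep(\bt)$ be the smallest length of an external edge if $k\geq3$, and let $\ep(\bt)=L/2$ if $k=2$. We define
\begin{equation}\label{bt}
b_\bt(x):=\ep(\bt)\wedge d\big(x,\Lf(\bt)\big),\qquad x\in\bt .
\end{equation}
The contour $c:[0,2L]\to\bt$ goes around $\bt$ at unit speed, starting from the origin. It visits a point $x$ at $\deg x$ times of $[0,2L)$, called the \textit{corners} of $x$. Let $\chi_\bt$ be the sum of Lebesgue measure on $[0,2L)$ and of a unit mass at each corner of each branching point. If $c(u)$ is not a leaf, $\bt_{u,h}$ denotes the $(k+1)$-frame obtained by attaching a new edge of length $h$ in the corner $u$.

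A \textit{decoration} of $\bt$ is a family of forests $\omega=(F_u)_{u\in[0,2L]}$, null when $c(u)$ is a leaf, such that
\begin{equation}\label{deco}
\sum_u\zeta_{F_u}<\infty,\qquad\#\{u:\Gamma(F_u)>\eta\}<\infty\ \textrm{ for all }\eta>0,\qquad\{u:F_u\neq\zero\}\textrm{ is dense.}
\end{equation}
With $A(u)=\sum_{u'\leq u}\zeta_{F_{u'}}$, the intervals $[A(u-),A(u)]$ form a partition of $[0,A(2L)]$. The \textit{glueing} $\cG(\bt,\omega)$ is the function that vanishes after $A(2L)$ and satisfies
\begin{equation}\label{glue}
\cG(\bt,\omega)_s=d\big(c(0),c(u)\big)+F_u\big(s-A(u-)\big),\qquad s\in[A(u-),A(u)].
\end{equation}
It codes the tree obtained by grafting each $F_u$ in the corner $u$ (Lemma \ref{gluelem}).

\paragraph{Height process and L\'evy trees.}
Throughout, the branching mechanism $\Psi$ satisfies the assumptions of \cite{DW}:
\begin{equation}\label{Psi}
\Psi(u)=\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-uz}-1+uz)\,\pi(dz)\qquad\textrm{and}\qquad\int_1^\infty\frac{du}{\Psi(u)}<\infty,
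\end{equation}
where $\alpha,\beta\geq0$ and $\int(z\wedge z^2)\pi(dz)<\infty$. They force $\beta>0$ or $\int_{(0,1)}z\,\pi(dz)=\infty$. Let $\bN$ be the excursion measure of the $\Psi$-height process, normalized by $\bN[1-e^{-\lambda\zeta}]=\Psi^{-1}(\lambda)$. The \textit{L\'evy tree} is $\cT_H$ under $\bN(dH)$. Let $\bP^x$ be the law of the forest obtained by concatenating, in the order of $y$, the atoms of a Poisson measure with intensity $\un_{[0,x]}(y)\,dy\,\bN(dH)$. Both $\bN$ and $\bP^x$ are carried by $\Exc$. For $\lambda\geq0$ and $h>0$,
\begin{equation}\label{w}
w_\lambda(h):=\bN\big[1-\un_{\{\Gamma\leq h\}}e^{-\lambda\zeta}\big]\qquad\textrm{satisfies}\qquad\int_{w_\lambda(h)}^\infty\frac{du}{\Psi(u)-\lambda}=h .
\end{equation}
For these facts see \cite{DLG} and \cite[Sections 1 and 3.1]{DW}. We write
$$v(h):=w_0(h)=\bN(\Gamma>h),\qquad J(h):=\partial_\lambda w_\lambda(h)\big|_{\lambda=0}=\Psi(v(h))\int_{v(h)}^\infty\frac{du}{\Psi(u)^2},$$
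and, for $j\geq3$ and $u>0$,
$$m_j(u):=\frac{|\Psi^{(j-1)}(u)|}{(j-1)!}=\beta\un_{\{j=3\}}+\int\frac{z^{j-1}e^{-uz}}{(j-1)!}\,\pi(dz).$$

\paragraph{Decomposition along the longest subtrees.}
For $k\geq3$ and $u,x>0$, define
$$K_k(u,x):=\frac{e^{-x\Psi'(u)}}{(k-1)!}\sum_{n=1}^{k-2}\frac{k+n-2}{n!}\,x^{k+n-3}\,[z^{k-2}]\Big(\sum_{i\geq1}m_{i+2}(u)z^i\Big)^n,$$
where $[z^i]$ extracts a coefficient. For instance, $K_3(u,x)=\frac12\Psi''(u)\,x\,e^{-x\Psi'(u)}$.

\begin{thm}\label{law}
Assume (\ref{Psi}).
\begin{itemize}
\item[(i)] $\bN$-a.e., for every $k\geq2$ there is a unique set $\Sigma_k$ of $k$ points such that $\Sp(\Sigma_k)$ has length $D_k$. Its elements are leaves of $\cT$, each with a single preimage in $[0,\zeta)$. The set $\Sigma_{k+1}$ consists of $\Sigma_k$ and of the unique point farthest from $\Sp(\Sigma_k)$. The sequence $(\ep_k)$ decreases strictly to $0$.
\item[(ii)] Let $k\geq3$ and $\lambda\geq0$. Then
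\begin{equation}\label{joint}
\bN\big[\zeta^{-1}e^{-\lambda\zeta};\,\ep_k\in dh,\,D_k\in dr\big]=\un_{\{r>kh\}}\big(\Psi(w_\lambda(h))-\lambda\big)^kK_k\big(w_\lambda(h),r-kh\big)\,dh\,dr .
\end{equation}
Under $\bN$, the pair $(\ep_k,D_k)$ has on $\{0<kh<r\}$ the density
\begin{equation}\label{dens}
\Big(k\Psi(u)^{k-1}K_k(u,r-kh)-J(h)\,\partial_u\big(\Psi(u)^kK_k(u,r-kh)\big)\Big)\Big|_{u=v(h)} .
\end{equation}
\item[(iii)] Let $k\geq2$ and $\lambda\geq0$. With $w=w_\lambda(h)$,
$$\bN\big[\zeta^{-1}e^{-\lambda\zeta};\,\ep_k\in dh\big]=(\Psi(w)-\lambda)^k\,\Psi'(w)\,\frac{\big|(\Psi^{-1})^{(k-1)}(\Psi(w))\big|}{(k-1)!}\,dh .$$
\end{itemize}
\end{thm}

We next describe what is grafted on $\Sp(\Sigma_k)$. For $j\geq2$, define a measure on $j$-tuples of forests $\bF=(F_1,\dots,F_j)$ by
\begin{align}\label{nu}
\nu_j:={}&\int\pi(dz)\int_{x_1+\dots+x_j=z,\ x_i>0}dx_1\cdots dx_{j-1}\;\bP^{x_1}\otimes\dots\otimes\bP^{x_j}\\
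&+\beta\un_{\{j=2\}}\big(\bN\otimes\delta_\zero+\delta_\zero\otimes\bN\big)+\beta\un_{\{j=3\}}\,\delta_\zero^{\otimes3}.\nonumber
\end{align}
It is invariant under permutations of the coordinates. Put $\Gamma(\bF)=\max_i\Gamma(F_i)$ and $|\bF|=\sum_i\zeta_{F_i}$, and let $\nu_{j,b}$ be the restriction of $\nu_j$ to $\{\Gamma(\bF)\leq b\}$. Since $\bP^x[\un_{\{\Gamma\leq b\}}e^{-\lambda\zeta}]=e^{-xw_\lambda(b)}$, we have
\begin{equation}\label{nuLap}
\nu_2\big[1-\un_{\{\Gamma(\bF)\leq b\}}e^{-\lambda|\bF|}\big]=\Psi'(w_\lambda(b))-\alpha,\qquad\nu_{j,b}\big[e^{-\lambda|\bF|}\big]=m_j(w_\lambda(b)),\quad j\geq3 .
\end{equation}
Given $\bt\in\bbF_k$, we build a random decoration $\omega$ from the following independent ingredients.
\begin{itemize}
\item A Poisson measure with intensity $\ell(dx)\,\nu_{2,b_\bt(x)}(d\bF)$. An atom $(x,\bF)$ fills the two corners of $x$.
\item For each $x\in\Br(\bt)$, a tuple with law proportional to $\nu_{\deg x,\ep(\bt)}$. It fills the corners of $x$.
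\end{itemize}
Let $\bQ_\bt$ be the law of $\cG(\bt,\omega)$. Finally, define the weights
\begin{equation}\label{W}
W_\lambda(\bt):=(\Psi(w)-\lambda)^k\,e^{-\Psi'(w)(L(\bt)-k\ep(\bt))}\prod_{x\in\Br(\bt)}m_{\deg x}(w),\qquad\textrm{where }w=w_\lambda(\ep(\bt)),
\end{equation}
and $W:=W_0$. The weight vanishes only if $\pi=0$ and $\bt$ has a vertex of degree at least $4$. In that case $\bQ_\bt$ is not defined and $W(\bt)\bQ_\bt$ means the zero measure. Our main result is the following.

\begin{thm}\label{dec}
Assume (\ref{Psi}). Let $k\geq2$ and let $F$ be a nonnegative measurable functional.
\begin{itemize}
\item[(i)] Let $\bt\in\bbF_k$. Then $\bQ_\bt$-a.s.\ $D_k=L(\bt)$, $\ep_k=\ep(\bt)$, and $\Lf(\bt)$ is the only set that realizes $D_k$. Moreover, $W(\bt)\,\bQ_\bt[e^{-\lambda\zeta}]=W_\lambda(\bt)$ for all $\lambda\geq0$.
\item[(ii)] The L\'evy tree is recovered by uniform re-rooting:
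\begin{equation}\label{main}
\bN[F(H)]=\frac1k\int_{\bbF_k}d\bt\;W(\bt)\;\bQ_\bt\Big[\int_0^\zeta F\big(H^{[s]}\big)\,ds\Big].
\end{equation}
\item[(iii)] If $\tau_1,\dots,\tau_k\in[0,\zeta)$ are the times at which $p$ visits $\Sigma_k$, then
\begin{equation}\label{palm}
\bN\Big[\frac1\zeta\sum_{i=1}^kF\big(H^{[\tau_i]}\big)\Big]=\int_{\bbF_k}d\bt\;W(\bt)\,\bQ_\bt[F(H)] .
\end{equation}
\item[(iv)] For every $\bt\in\bbF_k$,
\begin{equation}\label{step}
W(\bt)\,\bQ_\bt=\int\chi_\bt(du)\int_0^{b_\bt(c(u))}dh\;W(\bt_{u,h})\,\bQ_{\bt_{u,h}} .
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}\label{tk}
Choose $\tau$ uniformly among $\tau_1,\dots,\tau_k$. Let $\bt_k$ be the frame $\Sp(\Sigma_k)$, with origin $p(\tau)$ and with the planar order given by $H^{[\tau]}$. By $(i)$ and $(iii)$,
\begin{equation}\label{framelaw}
\bN\big[\zeta^{-1}f(\bt_k,\zeta)\big]=\frac1k\int_{\bbF_k}d\bt\,W(\bt)\,\bQ_\bt[f(\bt,\zeta)] .
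\end{equation}
Under $\bN$, the density of $\bt_k$ is therefore $-\frac1k\partial_\lambda W_\lambda(\bt)|_{\lambda=0}$. Given $\bt_k=\bt$, the law of $H^{[\tau]}$ is $\bQ_\bt$ biased by $\zeta$.
\end{rem}

\begin{rem}
By $(i)$ and $(iv)$, the longest subtrees with $k,k+1,\dots$ leaves form under $\bQ_\bt$ a Markov chain with transition density $W(\bt_{u,h})/W(\bt)$, and their union is dense. This is a line-breaking construction valid for every $\Psi$. Unlike those of Aldous \cite{Al1} and Goldschmidt \& Haas \cite{GH}, it adds the branches in decreasing order of length.
\end{rem}

\begin{rem}\label{related}
For finite trees, it is known that repeatedly adding a farthest leaf produces longest subtrees: see Steel \cite{St} and Pardi \& Goldman \cite{PG}. Erasing a fixed length from the leaves of a \textit{rooted} L\'evy tree gives a Galton--Watson tree: see Neveu \cite{Ne} for this operation and Duquesne \& Winkel \cite{DWi} for L\'evy trees. The weight (\ref{W}) is an unrooted analogue of these Galton--Watson weights, at an erasure length that depends on the tree. Williams' decomposition is iterated for the rooted Brownian tree in \cite{ACMM}. The rooted counterparts of the $\ep_k$ are the lengths of the bars in the persistence barcode of $H$. Picard \cite{Pi} and Perez \cite{Pe} study them for Brownian motion and L\'evy processes, and \cite{Pe} gives the law of the $k$-th longest bar of Brownian motion.
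\end{rem}

\paragraph{Stable trees conditioned by their total mass.}
Let now $\Psi(u)=u^\gamma$ with $\gamma\in(1,2]$. Set $\delta=1-1/\gamma$ and $1/c_\gamma=\gamma\Ge(\delta)$, where $\Ge$ is Euler's function. The normalized law $\nr=\bN(\,\cdot\,|\,\zeta=1)$ is determined by
\begin{equation}\label{scal}
\bN=c_\gamma\int_0^\infty dx\,x^{-1-1/\gamma}\,\bN^{(x)},\qquad\textrm{where $\bN^{(x)}$ is the law of $(x^\delta H_{s/x})_{s\geq0}$ under $\nr$.}
\end{equation}
In particular, Theorem \ref{law} $(i)$ holds $\nr$-a.s. We put $q(\lambda):=w_\lambda(\frac1{\gamma-1})$, so that $q(0)=1$, and $a_k:=\big|\binom{1/\gamma}{k-1}\big|$.

\begin{thm}\label{stable}
Let $\gamma\in(1,2]$ and $k\geq2$.
\begin{itemize}
\item[(i)] Under $\nr$, the shape of $\bt_k$ is independent of $\ep_k$, and it equals $\fs\in\bbS_k$ with probability
\begin{equation}\label{shape}
P_k(\fs):=\frac{(k-1)!}{\prod_{i=1}^{k-2}(i\gamma-1)}\prod_{x\in\Br(\fs)}\frac{\prod_{i=1}^{\deg x-2}|\gamma-i|}{(\deg x-1)!} .
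\end{equation}
\item[(ii)] There is a positive random variable $Z_k$ with $\bE[e^{-\lambda Z_k}]=(q(\lambda)^\gamma-\lambda)^k\,q(\lambda)^{-\gamma(k-2)}$, and for measurable $f\geq0$,
\begin{equation}\label{epZ}
\nr[f(\ep_k)]=\frac{a_k}{c_\gamma}\,\bE\Big[Z_k^{1+1/\gamma}f\Big(\frac{Z_k^{-\delta}}{\gamma-1}\Big)\Big].
\end{equation}
\item[(iii)] $\nr$-a.s., $D_k\sim\frac\gamma{\gamma-1}\,k^{1/\gamma}$ as $k\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
By \cite[Theorem 3.3.3]{DLG}, $P_k$ is also the law of the shape spanned by the root and $k-1$ independent leaves sampled from the mass measure. Thus maximizing the length does not change the law of the shape. For Galton--Watson trees not conditioned by their size, a related fact is the invariance under erasure of the offspring law with generating function $z+(1-z)^\gamma/\gamma$: see \cite{Ne,KXZ}.
\end{rem}

\begin{prop}\label{brown}
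Let $\gamma=2$ and $k\geq2$. Then $\bE[e^{-\lambda Z_k}]=\lambda^2(\sinh\sqrt\lambda)^{-4}(\cosh\sqrt\lambda)^{4-2k}$ and
\begin{equation}\label{mean}
\nr[D_k]=2\sqrt\pi\,\Big(k-\frac23\Big)\binom{2k-2}{k-1}4^{1-k}.
\end{equation}
The mean Steiner $k$-diameter of a uniform labelled tree with $n$ vertices is equivalent to $\sqrt{2n}\,\nr[D_k]$ as $n\to\infty$.
\end{prop}

For $k=2,3,4$, (\ref{mean}) gives $\frac43\sqrt\pi$, $\frac74\sqrt\pi$ and $\frac{25}{12}\sqrt\pi$. The first value is that of Szekeres \cite{Sz}. Our last result concerns the tails of $D_k$.

\begin{thm}\label{tails}
Let $k\geq2$.
\begin{itemize}
\item[(i)] Let $\gamma\in(1,2]$ and $\kappa:=\exp\int_0^1\frac{s^{-1/\gamma}-1}{1-s}\,ds$. As $r\to\infty$,
$$\nr\big(D_k>r(\gamma-1)^{-\delta}\big)\sim C_k\,r^{1+(2k-\frac52)\gamma}\,e^{-r^\gamma},$$
where
$$C_k:=\frac{\Ge(\delta)(\gamma-1)^{2+1/\gamma}}{\sqrt{2\pi\delta}}\;\frac{\kappa^k}{k!\,(k-2)!}\Big(\frac{\gamma(\gamma-1)}2\Big)^{k-2}.$$
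\item[(ii)] Let $\gamma\in(1,2)$ and $\lambda_{\rm cr}:=\big(\frac{\pi/\gamma}{\sin(\pi/\gamma)}\big)^{1/\delta}$. As $r\to0+$, $-\log\nr(D_k\leq kr)\sim\lambda_{\rm cr}\,r^{-1/\delta}$.
\end{itemize}
\end{thm}

\begin{rem}
For $\gamma=2$ we have $\kappa=4$, and $(i)$ reads $\nr(D_k>r)\sim\frac{4^k}{k!(k-2)!}\,r^{4k-4}e^{-r^2}$. For $k=2$, Theorem \ref{tails} agrees with \cite[Theorems 1.7 and 1.8]{DW}. Those theorems are more precise: they give a full expansion at infinity and an equivalent at $0$. We do not obtain such refinements for $k\geq3$.
\end{rem}

Theorems \ref{law} and \ref{dec} are proved in Section \ref{secdec}. The main step is (\ref{step}), from which (\ref{main}) follows by induction on $k$. Section \ref{secstable} contains the proofs of Theorem \ref{stable} and Proposition \ref{brown}, and Section \ref{sectails} that of Theorem \ref{tails}. The properties of the glueing map are checked in the Appendix.

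\section{Proof of the decomposition}\label{secdec}

\subsection{Geometric properties of frames}

\begin{lem}\label{gluelem}
Let $\omega=(F_u)$ be a decoration of a frame $\bt$ and let $H=\cG(\bt,\omega)$.
\begin{itemize}
\item[(i)] $H\in\Exc$, and $\cT_H$ is the tree $\bt$ on which each $\cT_{F_u}$ is grafted by its root at $c(u)$. Each leaf of $\bt$ is a leaf of $\cT_H$ with a single preimage in $[0,\zeta)$.
\item[(ii)] Moving the origin to the leaf $c(u)$, with the forests left in place, changes $H$ into $H^{[A(u)]}$.
\item[(iii)] Suppose that $F_u=F'\oplus e\oplus F''$, where $e=\cG([0,h],\omega_e)$. Decorate $\bt_{u,h}$ with $\omega_e$ along the new edge, with $F'$ and $F''$ in the corners just before and after it, and with $\omega$ elsewhere. The glueing of this decorated frame is again $H$.
\end{itemize}
\end{lem}

\begin{proof} See Appendix \ref{app}. \end{proof}

The next lemma explains the definition of $b_\bt$. It derives the global optimality of $\bt$ from a separate constraint on each grafted forest.

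\begin{lem}\label{opt}
Let $\bt\in\bbF_k$ and $H=\cG(\bt,\omega)$. Suppose that $\Gamma(F_u)<b_\bt(c(u))$ whenever $F_u\neq\zero$. Then $D_k=L(\bt)$, $\ep_k=\ep(\bt)$, and only $\Lf(\bt)$ realizes $D_k$. If $k\geq3$, every set that realizes $D_{k-1}$ is contained in $\Lf(\bt)$.
\end{lem}

\begin{proof}
Write $\ep=\ep(\bt)$ and $\bt^\circ=\{x\in\bt:d(x,\Lf(\bt))\geq\ep\}$. This set is obtained by removing from $\bt$ $k$ disjoint terminal segments of length $\ep$. It is nonempty, closed and connected, its length is $L-k\ep$, and $d(x,\bt^\circ)=\ep-b_\bt(x)$ for $x\in\bt$. If $y\notin\bt$ belongs to a tree grafted at $x$, then $d(y,\bt^\circ)=d(y,x)+\ep-b_\bt(x)<\ep$. Hence $d(y,\bt^\circ)\leq\ep$ on $\cT_H$, with equality exactly on $\Lf(\bt)$.

For a finite set $B\subset\cT_H$, the union of $\bt^\circ$ and of the geodesics from the points of $B$ to $\bt^\circ$ is connected. Therefore
$$\ell(\Sp(B))\leq L-k\ep+\sum_{y\in B}d(y,\bt^\circ)\leq L-(k-\#B)\,\ep,$$
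and the last inequality is strict unless $B\subset\Lf(\bt)$. This proves the claims on $D_k$. If $k\geq3$, the bound $L-\ep$ for $k-1$ points is attained by omitting the leaf of a shortest external edge. So $D_{k-1}=L-\ep$, and the other claims follow.
\end{proof}

Let $\bbF^*_{k+1}$ be the set of $(k+1)$-frames whose shortest external edge is unique and does not contain the origin.

\begin{lem}\label{bij}
The map $(\bt,u,h)\mapsto\bt_{u,h}$ is a bijection from $\{\bt\in\bbF_k,\ u\in[0,2L(\bt)),\ 0<h<b_\bt(c(u))\}$ onto $\bbF_{k+1}^*$. It sends $d\bt\,\chi_\bt(du)\,dh$ to Lebesgue measure, and $\ep(\bt_{u,h})=h$.
\end{lem}

\begin{proof}
Let $x=c(u)$. An external edge of $\bt_{u,h}$ other than the new one either joins $x$ to a leaf of $\bt$, or (only if $k\geq3$) is an external edge of $\bt$. Its length is thus at least $b_\bt(x)>h$.

Conversely, take $\bt'\in\bbF^*_{k+1}$ and delete its shortest external edge, with length $h$ and base $x$. If $x$ is left with degree $2$, merge its two edges. This determines $(\bt,u,h)$. All leaves of $\bt$ are at distance more than $h$ from $x$. If $k=2$, this gives $\ep(\bt)>h$. If $k\geq3$, the same holds because each external edge of $\bt$ contains one of $\bt'$. Hence $h<b_\bt(x)$.

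If $u$ is a corner of a branching point, the map appends the coordinate $h$ to the edge lengths. If $u$ runs along one side of an edge of length $l$, it acts as $(l,a,h)\mapsto(a,l-a,h)$, where $a$ is the position of $x$ on that edge. In both cases Lebesgue measure is preserved.
\end{proof}

\subsection{Proofs of Theorem \ref{law} and Theorem \ref{dec}}

Let us first check that the family $\omega$ in the definition of $\bQ_\bt$ a.s.\ satisfies (\ref{deco}). The first two conditions hold because $\nu_2[1-e^{-|\bF|}]$ and $\nu_2(\Gamma(\bF)>\eta)$ are finite, by (\ref{nuLap}). The third holds because $\nu_{2,b}(F_i\neq\zero)=\infty$ for $b>0$ and $i=1,2$, since $\beta>0$ or $\int_{(0,1)}z\,\pi(dz)=\infty$. Moreover, $\bN(\Gamma=h)=0$, so that
\begin{equation}\label{diffuse}
\textrm{for each $h>0$ and $j\geq2$, $\nu_j$-a.e.\ no excursion of $\bF$ has height $h$.}
\end{equation}

We use two known decompositions, which we state in the present notation.

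\begin{lem}[Abraham \& Delmas \cite{AD}; see {\cite[Lemma 2.4 and Proposition 3.2]{DW}}]\label{AD}
We have $\bN=\int_0^\infty dh\,\Psi(v(h))\,\bN^\Gamma_h$, where $\bN_h^\Gamma$ is the law of $\cG([0,h],\omega)$, the origin is $0$, and $\omega$ is given by a Poisson measure with intensity $dx\,\nu_{2,h-x}(d\bF)$ on $[0,h]$. Under $\bN^\Gamma_h$ we have $\Gamma=h$, and
\begin{equation}\label{tip}
\bN_h^\Gamma[e^{-\lambda\zeta}]=\exp\Big(-\int_0^h\big(\Psi'(w_\lambda(a))-\Psi'(v(a))\big)\,da\Big)=\frac{\Psi(w_\lambda(h))-\lambda}{\Psi(v(h))} .
\end{equation}
\end{lem}

\begin{lem}[Duquesne \& Wang {\cite[Theorems 1.1 and 1.2]{DW}}]\label{DW}
Under $\bN$, $D_2$ has a density $\varphi$ given by $\varphi(2h)=\Psi(v(h))\big(1-\Psi'(v(h))J(h)\big)$, and
$$\bN[F(H)]=\int_0^\infty\frac{\varphi(r)\,dr}{2\,\bN^\Gamma_{r/2}[\zeta]}\;\bQ_{[0,r]}\Big[\int_0^\zeta F\big(H^{[s]}\big)\,ds\Big].$$
\end{lem}

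In \cite{DW} these results are phrased with spinal decompositions, from which $H$ is recovered by formula (\ref{glue}): see \cite[Appendix A]{DW}. The forests on the left of the spine are read backwards there, which makes no difference because $\bN$ and $\bP^x$ are invariant under time reversal. Our $\bQ_{[0,r]}$ is the law $\bQ_r$ of \cite{DW} re-rooted at the first endpoint of the diameter. This re-rooting does not affect $\int_0^\zeta F(H^{[s]})\,ds$.

The proof of (\ref{step}) rests on two identities. The first says that removing an excursion turns $\nu_j$ into $\nu_{j+1}$.

\begin{lem}\label{split}
Let $j\geq2$ and $1\leq i\leq j$. For an excursion $e$ of $F_i$, write $F_i=F'\oplus e\oplus F''$, and let $\bF\setminus e$ be the $(j+1)$-tuple in which $F_i$ is replaced by $F',F''$. Then, for measurable $g\geq0$,
$$\int\nu_j(d\bF)\sum_{e\textrm{ excursion of }F_i}g(e,\bF\setminus e)=\int\bN(de)\int\nu_{j+1}(d\bF')\,g(e,\bF').$$
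\end{lem}

\begin{proof}
By the Palm formula, summing over the excursions of a forest with law $\bP^{x_i}$ gives $(e,F',F'')$ the distribution $\int_0^{x_i}dy\,\bN\otimes\bP^y\otimes\bP^{x_i-y}$. Replacing $(x_i,y)$ by $(y,x_i-y)$ then turns the $\pi$-term of $\nu_j$ into that of $\nu_{j+1}$. In the $\beta$-term of $\nu_2$, a non-null $F_i$ is a single excursion and the other forest is null. This contributes $\beta\,\bN\otimes\delta_\zero^{\otimes3}$, which matches the $\beta$-term of $\nu_3$. The $\beta$-term of $\nu_3$ has no excursion, and $\nu_j$ has no $\beta$-term for $j\geq4$.
\end{proof}

The second identity concerns the Poisson part. For $\bt\in\bbF_k$ and $0<h\leq\ep(\bt)$, let $\Lambda_{\bt,h}$ be the law of a Poisson measure with intensity $\ell(dx)\,\nu_{2,h\wedge b_\bt(x)}(d\bF)$, multiplied by the constant
$$\Psi(v(h))^k\,e^{-\Psi'(v(h))(L-kh)} .$$
By (\ref{nuLap}) and (\ref{W}), $W(\bt)\bQ_\bt$ is the image under $\cG(\bt,\cdot)$ of the finite measure
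\begin{equation}\label{M}
M_\bt:=\Lambda_{\bt,\ep(\bt)}\otimes\bigotimes_{x\in\Br(\bt)}\nu_{\deg x,\ep(\bt)} .
\end{equation}

\begin{lem}\label{restr}
Let $0<h\leq\ep=\ep(\bt)$. The restriction of $\Lambda_{\bt,\ep}$ to the event that all atoms satisfy $\Gamma(\bF)\leq h$ is $\Lambda_{\bt,h}$.
\end{lem}

\begin{proof}
Conditioned on this event, the Poisson measure is Poisson with the restricted intensity. It remains to compare total masses. By (\ref{nuLap}), $\nu_2(h<\Gamma(\bF)\leq b)=\Psi'(v(h))-\Psi'(v(b))$ for $b\geq h$. So the event has probability $e^{-I}$, where
\begin{align*}
I&=(L-k\ep)\big(\Psi'(v(h))-\Psi'(v(\ep))\big)+k\int_h^\ep\big(\Psi'(v(h))-\Psi'(v(a))\big)\,da\\
&=(L-kh)\Psi'(v(h))-(L-k\ep)\Psi'(v(\ep))-k\log\frac{\Psi(v(h))}{\Psi(v(\ep))} .
\end{align*}
Here we used $v'=-\Psi(v)$. Thus $e^{-I}$ is the ratio of the masses of $\Lambda_{\bt,h}$ and $\Lambda_{\bt,\ep}$.
\end{proof}

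\paragraph{Proof of Theorem \ref{dec} $(i)$.}
By (\ref{diffuse}), the assumption of Lemma \ref{opt} holds a.s., which gives the first assertion. Write $\ep=\ep(\bt)$, $w=w_\lambda(\ep)$ and $v=v(\ep)$. By (\ref{nuLap}), $\nu_{2,b}[1-e^{-\lambda|\bF|}]=\Psi'(w_\lambda(b))-\Psi'(v(b))$. We integrate this over $\bt^\circ$, where $b_\bt=\ep$, and over the $k$ terminal segments, where (\ref{tip}) applies. Together with the contribution of the branching points, this gives
$$\bQ_\bt[e^{-\lambda\zeta}]=e^{-(L-k\ep)(\Psi'(w)-\Psi'(v))}\Big(\frac{\Psi(w)-\lambda}{\Psi(v)}\Big)^k\prod_{x\in\Br(\bt)}\frac{m_{\deg x}(w)}{m_{\deg x}(v)} ,$$
which equals $W_\lambda(\bt)/W(\bt)$. \qed

\paragraph{Proof of Theorem \ref{dec} $(iv)$.}
If $W(\bt)=0$, both sides vanish, so we assume $W(\bt)>0$. Write $\ep=\ep(\bt)$. Call an excursion $e$ of a forest $F_u$ of $\omega$ \textit{maximal} if no excursion of any forest of $\omega$ is higher. By (\ref{deco}), there is at least one. Let $\omega\setminus e$ be $\omega$ with $F_u=F'\oplus e\oplus F''$ replaced by the pair $F',F''$. We claim that for measurable $g\geq0$,
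\begin{equation}\label{extract}
M_\bt\Big[\sum_{e\textrm{ maximal}}g(u,e,\omega\setminus e)\Big]=\int\chi_\bt(du)\int_0^{b_\bt(c(u))}\!dh\,\Psi(v(h))\int\bN^\Gamma_h(de)\int M_{u,h}(d\omega')\,g(u,e,\omega'),
\end{equation}
where
$$M_{u,h}:=\Lambda_{\bt,h}\otimes\bigotimes_{x\in\Br(\bt_{u,h})}\nu_{\deg x,h}$$
and the degrees are those of $\bt_{u,h}$.

Consider first the terms for which $u$ is a given corner of a branching point $x$ of degree $j$. Apply Lemma \ref{split} to the factor $\nu_{j,\ep}$ of (\ref{M}) at $x$. Summing over all excursions of $F_u$ replaces this factor by $\un_{\{\Gamma(e)\leq\ep\}}\bN(de)\,\nu_{j+1,\ep}$ and leaves the other factors unchanged. Note that $\ep=b_\bt(x)$. Disintegrate $\bN(de)$ according to $h=\Gamma(e)$ by Lemma \ref{AD}. The excursion $e$ is maximal if and only if all remaining forests have height at most $h$. This restriction turns each factor $\nu_{\cdot,\ep}$ into $\nu_{\cdot,h}$ and, by Lemma \ref{restr}, it turns $\Lambda_{\bt,\ep}$ into $\Lambda_{\bt,h}$. We obtain the contribution to (\ref{extract}) of the atom of $\chi_\bt$ at $u$.

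Consider next the terms for which $e$ belongs to an atom $(x,\bF)$ of the Poisson measure. By the Palm formula, this atom is distributed as $\ell(dx)\nu_{2,b_\bt(x)}(d\bF)$, and the rest of the decoration is still distributed as $M_\bt$. For each of the two corners of $x$, Lemma \ref{split} replaces $\nu_{2,b_\bt(x)}$ by $\un_{\{\Gamma(e)\leq b_\bt(x)\}}\bN(de)\,\nu_{3,b_\bt(x)}$. The measure $\ell(dx)$ and the choice of a corner together give Lebesgue measure $du$. Imposing maximality as before, we obtain the rest of (\ref{extract}).

By (\ref{diffuse}), $M_{u,h}$-a.e.\ no excursion has height $h$. So (\ref{extract}) shows that the maximal excursion is $M_\bt$-a.e.\ unique, and the sum in (\ref{extract}) has exactly one term.

Now fix $u$ and $h<b_\bt(c(u))$, and put $\bt'=\bt_{u,h}$. By Lemma \ref{bij}, $\ep(\bt')=h$. Hence $b_{\bt'}=h\wedge b_\bt$ on $\bt$, while on the new edge $b_{\bt'}$ is the distance to the new leaf. By Lemma \ref{AD}, we may take $e=\cG([0,h],\omega_e)$, where $\omega_e$ is Poisson on the new edge with intensity $\ell(dx)\nu_{2,b_{\bt'}(x)}$. Moreover,
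$$L(\bt')-(k+1)h=L(\bt)-kh .$$
Therefore $\Psi(v(h))\Lambda_{\bt,h}$ and the law of $\omega_e$ combine into $\Lambda_{\bt',h}$. It follows that $\Psi(v(h))M_{u,h}$ and the law of $\omega_e$ combine into $M_{\bt'}$. By Lemma \ref{gluelem} $(iii)$, the glued function is unchanged. Thus (\ref{extract}) implies (\ref{step}). \qed

\paragraph{Proof of Theorem \ref{dec} $(ii)$.}
The functional $\overline F(H)=\int_0^\zeta F(H^{[s]})\,ds$ is invariant under re-rooting. Set $I_k=\int_{\bbF_k}d\bt\,W(\bt)\bQ_\bt[\overline F]$. We must show that $I_k=k\,\bN[F]$.

Differentiating (\ref{tip}) at $\lambda=0$ gives $\bN_h^\Gamma[\zeta]=(1-\Psi'(v(h))J(h))/\Psi(v(h))$. Hence
$$\varphi(r)\big/\bN^\Gamma_{r/2}[\zeta]=\Psi(v(r/2))^2=W([0,r]),$$
and Lemma \ref{DW} says that $I_2=2\,\bN[F]$.

Let $\theta$ be the map that moves the origin of a frame to the next leaf along the contour. It permutes the shapes and the edge lengths, so it preserves $d\bt$. It also preserves $W$. By Lemma \ref{gluelem} $(ii)$ and the symmetry of the $\nu_j$,
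\begin{equation}\label{shift}
\textrm{$\bQ_{\theta\bt}$ is the law under $\bQ_\bt$ of $H$ re-rooted at the next leaf of $\bt$.}
\end{equation}
In particular $\bQ_{\theta\bt}[\overline F]=\bQ_\bt[\overline F]$. For almost every $\bt'\in\bbF_{k+1}$ the shortest external edge is unique, and then $\theta^i\bt'\in\bbF^*_{k+1}$ for exactly $k$ of the indices $0\leq i\leq k$. By (\ref{step}) and Lemma \ref{bij},
$$I_k=\int_{\bbF^*_{k+1}}d\bt'\,W(\bt')\,\bQ_{\bt'}[\overline F]=\frac k{k+1}\,I_{k+1}.$$
The result follows by induction. \qed

\paragraph{Proof of Theorem \ref{law} $(i)$ and of Theorem \ref{dec} $(iii)$.}
By (\ref{main}), a property that is invariant under re-rooting and holds $\bQ_\bt$-a.s.\ for all $\bt\in\bbF_k$ holds $\bN$-a.e. Lemmas \ref{gluelem} and \ref{opt} thus give, for all $k$, the uniqueness of $\Sigma_k$, the assertion on its elements, and $\Sigma_k\subset\Sigma_{k+1}$. Since $\Sp(\Sigma_k\cup\{y\})$ has length $D_k+d(y,\Sp(\Sigma_k))$, the new point of $\Sigma_{k+1}$ is the unique point farthest from $\Sp(\Sigma_k)$, and it lies at distance $\ep_{k+1}$. Under $\bQ_\bt$, every point is at distance less than $\ep(\bt)$ from $\bt$, so $\ep_{k+1}<\ep_k$. The points of $\Sigma_k$ are at mutual distances at least $2\ep_k$, so $\ep_k\to0$ by compactness.

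Now apply (\ref{main}) to $\zeta^{-1}\sum_iF(H^{[\tau_i]})$, which is invariant under re-rooting. The left side of (\ref{palm}) becomes $\frac1k\int d\bt\,W(\bt)\bQ_\bt[\sum_iF(H^{[\tau_i]})]$. By (\ref{shift}), each of the $k$ terms has integral $\int d\bt\,W(\bt)\bQ_\bt[F]$. This proves (\ref{palm}), and hence (\ref{framelaw}). \qed

\paragraph{Proof of Theorem \ref{law} $(ii)$ and $(iii)$.}
By (\ref{framelaw}), $\bt_k$ has density $W_\lambda/k$ under $\zeta^{-1}e^{-\lambda\zeta}\bN$. Let $k\geq3$, and fix a shape $\fs$ with $n$ branching points and thus $E=k+n-1$ edges. Choose which of the $k$ external edges is the shortest, call its length $h$, and subtract $h$ from the other external edges. The $E-1$ remaining coordinates range freely over $(0,\infty)$, and their sum is $L-kh$. On this shape, the image of $d\bt/k$ under $(\ep,L)$ is therefore
\begin{equation}\label{vol}
\un_{\{r>kh\}}\frac{(r-kh)^{E-2}}{(E-2)!}\,dh\,dr .
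\end{equation}
Deleting the origin and its edge turns $\fs$ into an ordered rooted tree with $k-1$ leaves and $n$ inner vertices. The numbers $\deg x-2$, $x\in\Br(\fs)$, are positive and sum to $k-2$. The cycle lemma, applied to the sequence of out-degrees, gives
$$\sum_{\fs\in\bbS_k:\,\#\Br(\fs)=n}\ \prod_{x\in\Br(\fs)}m_{\deg x}(u)=\frac1{k+n-1}\binom{k+n-1}n[z^{k-2}]\Big(\sum_{i\geq1}m_{i+2}(u)z^i\Big)^n .$$
With (\ref{W}) and (\ref{vol}), this proves (\ref{joint}). For each $\bt$ we have $W(\bt)\bQ_\bt[\zeta]=-\partial_\lambda W_\lambda(\bt)|_{\lambda=0}$, which depends only on the shape, $\ep$ and $L$. The same finite summation then gives (\ref{dens}).

Integrating in $r$ on a fixed shape, we get, with $w=w_\lambda(h)$,
\begin{equation}\label{pershape}
\bN\big[\zeta^{-1}e^{-\lambda\zeta};\,\bt_k\textrm{ has shape }\fs,\ \ep_k\in dh\big]=(\Psi(w)-\lambda)^k\,\Psi'(w)\,B_\fs(w)\,dh,
\end{equation}
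where $B_\fs(u):=\Psi'(u)^{-E(\fs)}\prod_{x\in\Br(\fs)}m_{\deg x}(u)$. This also holds for $k=2$, where $d\bt/2=dh$. Consider the formal series $z(y)=\sum_{k\geq2}y^{k-1}\sum_{\fs\in\bbS_k}B_\fs(u)$. Decomposing a shape at the neighbour of its origin gives
$$\Psi'(u)\,z=y+\sum_{j\geq2}m_{j+1}(u)z^j .$$
By Taylor's formula this means $\Psi(u-z)=\Psi(u)-y$, that is, $z=u-\Psi^{-1}(\Psi(u)-y)$. Hence
\begin{equation}\label{sumB}
\sum_{\fs\in\bbS_k}B_\fs(u)=\frac{|(\Psi^{-1})^{(k-1)}(\Psi(u))|}{(k-1)!},
\end{equation}
and $(iii)$ follows from (\ref{pershape}). \qed

\section{Longest subtrees of normalized stable trees}\label{secstable}

From now on $\Psi(u)=u^\gamma$. Then $m_j(u)=|\binom\gamma{j-1}|\,u^{\gamma-j+1}$ and $v(h)=((\gamma-1)h)^{-1/(\gamma-1)}$.

\subsection{Proof of Theorem \ref{stable}}

For $\fs\in\bbS_k$ we have $\sum_{x\in\Br(\fs)}(\deg x-1)=E(\fs)-1$ and $E(\fs)=k+\#\Br(\fs)-1$. Also $\gamma^{k-1}a_k=\prod_{i=1}^{k-2}(i\gamma-1)/(k-1)!$. It follows that
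$$\Psi'(u)B_\fs(u)=\gamma\,a_k\,P_k(\fs)\,u^{-\gamma(k-2)} .$$
By (\ref{sumB}) at $u=1$, $P_k$ is a probability on $\bbS_k$. The right side of (\ref{pershape}) becomes
\begin{equation}\label{stshape}
\gamma\,a_k\,P_k(\fs)\,\big(w_\lambda(h)^\gamma-\lambda\big)^k\,w_\lambda(h)^{-\gamma(k-2)}\,dh .
\end{equation}
For each $h$, this density was obtained by integrating the Laplace transforms $W(\bt)\bQ_\bt[e^{-\lambda\zeta}]$ over frames with $\ep(\bt)=h$. As a function of $\lambda$, it is therefore the Laplace transform of a measure on $(0,\infty)$. Taking $h=1/(\gamma-1)$ shows that $Z_k$ exists.

Put $y=v(h)^{-\gamma}$, so that $h=y^\delta/(\gamma-1)$ and $\gamma\,dh=y^{-1/\gamma}dy$. A linear change of variable in (\ref{w}) gives $w_\lambda(h)=y^{-1/\gamma}q(\lambda y)$. So (\ref{stshape}) equals $a_kP_k(\fs)\,y^{-2-1/\gamma}\,\bE[e^{-\lambda yZ_k}]\,dy$. By uniqueness of Laplace transforms, for measurable $f,g\geq0$,
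\begin{align*}
\bN\big[\zeta^{-1}g(\zeta)f(\zeta^{-\delta}\ep_k);\,\textrm{shape }\fs\big]&=a_kP_k(\fs)\int_0^\infty dy\,y^{-2-1/\gamma}\,\bE\Big[g(yZ_k)f\Big(\frac{Z_k^{-\delta}}{\gamma-1}\Big)\Big]\\
&=a_kP_k(\fs)\,\bE\Big[Z_k^{1+1/\gamma}f\Big(\frac{Z_k^{-\delta}}{\gamma-1}\Big)\Big]\int_0^\infty dx\,x^{-2-1/\gamma}g(x).
\end{align*}
By (\ref{scal}), the left side is $c_\gamma\nr[f(\ep_k);\,\textrm{shape }\fs]\int_0^\infty dx\,x^{-2-1/\gamma}g(x)$. This proves $(i)$ and $(ii)$.

We next show that $Z_k$ has exponential moments. Define $\lambda_{\rm cr}$ as in Theorem \ref{tails}, for $\gamma=2$ as well, and let $\lambda_*=(\gamma-1)^{1/\delta}\lambda_{\rm cr}$. For $\mu>0$ we have $\int_0^\infty du/(u^\gamma+\mu)=(\lambda_{\rm cr}/\mu)^\delta$, which exceeds $1/(\gamma-1)$ when $\mu<\lambda_*$. By the implicit function theorem, the equation $\int_{q(\lambda)}^\infty du/(u^\gamma-\lambda)=1/(\gamma-1)$ therefore extends $q$ to a positive analytic function on $(-\lambda_*,\infty)$. The Laplace transform of a positive measure is singular at its abscissa of convergence (Widder \cite[Chapter II]{Wi}). Consequently
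\begin{equation}\label{expmom}
\bE[e^{-\lambda Z_k}]=q(\lambda)^{2\gamma}\big(1-\lambda q(\lambda)^{-\gamma}\big)^k<\infty,\qquad\lambda>-\lambda_* .
\end{equation}
As $\lambda\to0$, $1-\lambda q(\lambda)^{-\gamma}=1-\lambda+O(\lambda^2)$. By Chernoff's bound, $\bP(|Z_k/k-1|>\eta)$ decays exponentially in $k$ for each $\eta>0$. Also $\bE[e^{Z_k/k}]$ stays bounded as $k\to\infty$, so $\bE[Z_k^4]=O(k^4)$. Since $a_k\leq1$, (\ref{epZ}) and the Cauchy--Schwarz inequality show that $\nr(|(\gamma-1)k^\delta\ep_k-1|>\eta)$ is summable in $k$. Thus $\ep_k\sim k^{-\delta}/(\gamma-1)$ a.s., and summing over $k$ gives $(iii)$. \qed

\subsection{Proof of Proposition \ref{brown}}

For $\gamma=2$, (\ref{w}) gives $q(\lambda)=\sqrt\lambda\coth\sqrt\lambda$. This yields the Laplace transform of $Z_k$, and $\bE[Z_k]=\frac23+(k-2)$. Put $b_k=\binom{2k-2}{k-1}4^{1-k}$. Then $a_k=b_k/(2k-3)$ and $b_{k-1}=b_k(2k-2)/(2k-3)$. Since $1/c_2=2\sqrt\pi$, formula (\ref{epZ}) with $f(h)=h$ gives
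$$\nr[\ep_k]=2\sqrt\pi\,a_k\,\bE[Z_k]=2\sqrt\pi\,\frac{k-\frac43}{2k-3}\,b_k=2\sqrt\pi\Big(\big(k-\tfrac23\big)b_k-\big(k-\tfrac53\big)b_{k-1}\Big).$$
In particular $\nr[D_2]=2\nr[\ep_2]=\frac43\sqrt\pi$, and (\ref{mean}) follows by telescoping.

A uniform labelled tree with $n$ vertices, once rooted and ordered at random, is a Poisson$(1)$ Galton--Watson tree conditioned by its size. By Aldous \cite{Al3}, its contour function, with time rescaled to $[0,1]$ and divided by $\sqrt n$, converges in law to twice the standard Brownian excursion. This limit is $\sqrt2H$ under $\nr$. By continuity of (\ref{Dk}), the Steiner $k$-diameter divided by $\sqrt{2n}$ converges in law to $D_k$. The Steiner $k$-diameter is at most $k$ times the height, and $\bP(\textrm{height}>x\sqrt n)\leq Ce^{-cx^2}$ uniformly in $n$ by \cite{ADJ}. So the means converge. \qed

\section{Proof of Theorem \ref{tails}}\label{sectails}

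\subsection{Preliminary results}

We fix $k$ and $\gamma$; the constants $c,C\in(0,\infty)$ depend only on them. Write $w=w_1$, a decreasing function with limit $1$ at infinity. Let $\widetilde\bQ_\bt$ be the probability measure proportional to $e^{-\zeta}\bQ_\bt$. By (\ref{framelaw}) and (\ref{scal}), for every Borel set $B\subset\bbF_k$,
\begin{equation}\label{tilt}
c_\gamma\,x^{-2-1/\gamma}e^{-x}\,\bN^{(x)}(\bt_k\in B)\,dx=\frac1k\int_Bd\bt\,W_1(\bt)\,\widetilde\bQ_\bt(\zeta\in dx).
\end{equation}
We estimate the two factors on the right in turn.

\begin{lem}\label{West}
If $\ep(\bt)\geq1$, then $W_1(\bt)\leq Ce^{-\gamma L}$. If $L\to\infty$ with a fixed shape $\fs$ and with $\ep(\bt)/L$ bounded away from $0$, then $e^{\gamma L}W_1(\bt)\to\kappa^k\prod_{x\in\Br(\fs)}m_{\deg x}(1)$. Finally, there is $\gamma'>\gamma$ such that $W_1(\bt)\leq Ce^{-\gamma'L}$ whenever $\ep(\bt)<2$ and $L\geq2k+1$.
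\end{lem}

\begin{proof}
The substitution $s=u^{-\gamma}$ in (\ref{w}) gives
$$\gamma h=-\log\big(1-w(h)^{-\gamma}\big)+\int_0^{w(h)^{-\gamma}}\frac{s^{-1/\gamma}-1}{1-s}\,ds .$$
Hence $e^{\gamma h}(w(h)^\gamma-1)\to\kappa$ as $h\to\infty$. With $\ep=\ep(\bt)$ and $w=w(\ep)\geq1$, we have
$$e^{\gamma L}W_1(\bt)=\big(e^{\gamma\ep}(w^\gamma-1)\big)^k\,e^{-\gamma(w^{\gamma-1}-1)(L-k\ep)}\prod_xm_{\deg x}(w),$$
and $m_j(w)\leq m_j(1)$. The first two claims follow. For the last, let $\gamma'=\gamma w(2)^{\gamma-1}$. Then $W_1(\bt)\leq Cw^{\gamma k}e^{-\gamma w^{\gamma-1}}e^{-\gamma'(L-2k-1)}$, and $w^{\gamma k}e^{-\gamma w^{\gamma-1}}$ is bounded.
\end{proof}

\begin{lem}\label{llt}
If $\ep(\bt)\geq1$ and $L\geq2k$, then under $\widetilde\bQ_\bt$ the lifetime $\zeta$ has a continuous density $f_\bt\leq CL^{-1/2}$. If $L\to\infty$ with $\ep(\bt)/L$ bounded away from $0$ and with $x-(\gamma-1)L$ bounded, then $\sqrt L\,f_\bt(x)\to(2\pi\delta)^{-1/2}$.
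\end{lem}

\begin{proof}
For $b\in(0,\infty]$, let $\Pi_b$ be the image of $e^{-|\bF|}\nu_{2,b}(d\bF)$ under $\bF\mapsto|\bF|$. It increases with $b$. By (\ref{nuLap}), $\nu_2[1-e^{-\lambda|\bF|}]=\gamma\lambda^\delta$ and $\nu_2(\Gamma(\bF)>b)=1/(\delta b)$. Hence
$$\Pi_\infty(dz)=\frac{\gamma\delta}{\Ge(1-\delta)}\,z^{-1-\delta}e^{-z}dz,\qquad\int z\,\Pi_\infty(dz)=\gamma-1,\qquad\int z^2\,\Pi_\infty(dz)=\delta,$$
and, since $z^ie^{-z}\leq1$ for $i=0,1,2$,
\begin{equation}\label{deficit}
\int z^i\,(\Pi_\infty-\Pi_b)(dz)\leq\frac1{\delta b},\qquad i=0,1,2.
\end{equation}
Under $\widetilde\bQ_\bt$ we have $\zeta=\zeta'+\zeta''$, where the independent terms $\zeta'$ and $\zeta''$ come from the edges and from the branching points. The variable $\zeta'$ is the sum of the points of a Poisson measure with intensity $\int\ell(dx)\,\Pi_{b_\bt(x)}$.

The function $\xi\mapsto\int(1-\cos\xi z)\,\Pi_1(dz)$ is continuous. It is of order $\xi^2$ near $0$, and of order $|\xi|^\delta$ at infinity by (\ref{deficit}) with $i=0$. It is positive for $\xi\neq0$ because $\Pi_1$ is absolutely continuous and non-null. Since $b_\bt\geq1$ on a set of length $L-k\geq L/2$, we get
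\begin{equation}\label{dom}
\big|\widetilde\bQ_\bt[e^{i\xi\zeta/\sqrt L}]\big|\leq\exp\big(-c\,(\xi^2\wedge|\xi|^\delta)\big),\qquad\xi\in\bbR .
\end{equation}
Fourier inversion gives the first claim.

In the stated limit, (\ref{deficit}) shows that $\zeta'$ has mean $(\gamma-1)L+O(\log L)$ and variance $\delta L+O(\log L)$. The third moment of its intensity is $O(L)$. Expanding the characteristic exponent, we see that $(\zeta'-(\gamma-1)L)/\sqrt L$ converges in law to a centred Gaussian variable with variance $\delta$. A branching point of degree $j$ contributes to $\zeta''$ a term with Laplace transform $m_j(w_{1+\lambda}(\ep))/m_j(w_1(\ep))$, which tends to $(1+\lambda)^{(\gamma-j+1)/\gamma}$. So $\zeta''$ is tight, and $(\zeta-x)/\sqrt L$ has the same Gaussian limit. The second claim follows by dominated convergence in the inversion formula, thanks to (\ref{dom}).
\end{proof}

\subsection{Proof of Theorem \ref{tails} $(i)$}

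Put $y=r^\gamma$ and $x=(\gamma-1)y$. By scaling, the probability to be estimated is $\bN^{(x)}(D_k>y)$.

Let $x\geq1$. For $x'\in[x,x+1]$, scaling gives $\bN^{(x)}(D_k>y,\,\ep_k<1)\leq\bN^{(x')}(D_k>y,\,\ep_k<2)$. We integrate (\ref{tilt}) over this interval and use the last bound of Lemma \ref{West}. For large $y$,
\begin{equation}\label{negl}
\bN^{(x)}(D_k>y,\,\ep_k<1)\leq Cx^3e^x\int_{\{L>y,\ \ep<2\}}W_1(\bt)\,d\bt=O\big(e^{-(1+c)y}\big).
\end{equation}

Now let $y\geq2k$ and $B=\{L>y,\ \ep\geq1\}$. By (\ref{tilt}) and Lemma \ref{llt},
\begin{equation}\label{exact}
\bN^{(x')}(\bt_k\in B)=\frac{(x')^{2+1/\gamma}e^{x'}}{k\,c_\gamma}\int_Bd\bt\,W_1(\bt)f_\bt(x')
\end{equation}
for almost every $x'$. The left side is nondecreasing in $x'$, and the right side is continuous by dominated convergence. So (\ref{exact}) holds for every $x'$, and in particular for $x'=x$.

On a shape $\fs$ with $E$ edges, write $\bt=(y+a)\mathbf u$, where $a>0$ and $\mathbf u$ belongs to the open unit simplex, of volume $1/(E-1)!$. Then $d\bt=(y+a)^{E-1}da\,d\mathbf u$. After division by $y^{E-3/2}e^{-\gamma y}$, the integrand in (\ref{exact}) is at most $C(1+a)^{E-1}e^{-\gamma a}$, and Lemmas \ref{West} and \ref{llt} give its limit for fixed $(a,\mathbf u)$. If $\fs$ has nonzero weight, its contribution to the integral is therefore equivalent to
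$$\frac{\kappa^k}{\gamma\sqrt{2\pi\delta}\,(E-1)!}\;y^{E-3/2}e^{-\gamma y}\prod_{z\in\Br(\fs)}m_{\deg z}(1) .$$
The binary shapes dominate. They have $E=2k-3$ edges and $k-2$ branching points, each of weight $m_3(1)=\gamma(\gamma-1)/2$, and there are $\frac{(2k-4)!}{(k-1)!(k-2)!}$ of them. Since $x-\gamma y=-y$ and $1/(\gamma c_\gamma)=\Ge(\delta)$, we obtain
$$\bN^{(x)}(\bt_k\in B)\sim C_k\,y^{2k-\frac52+\frac1\gamma}\,e^{-y}.$$
Together with (\ref{negl}), this is the claim. \qed

\subsection{Proof of Theorem \ref{tails} $(ii)$}

Since $k\ep_k\leq D_k\leq k\Gamma$, we have
$$\nr(\Gamma\leq r)\leq\nr(D_k\leq kr)\leq\nr(\ep_k\leq r).$$
For $\gamma<2$, \cite[Theorem 1.8]{DW} implies $-\log\nr(\Gamma\leq r)\sim\lambda_{\rm cr}r^{-1/\delta}$ as $r\to0+$. By (\ref{epZ}) and (\ref{expmom}), for every $\lambda\in(0,\lambda_*)$,
$$\nr(\ep_k\leq r)\leq\frac{a_k}{c_\gamma}\,\bE\big[Z_k^{1+1/\gamma}e^{\lambda Z_k}\big]\exp\big(-\lambda((\gamma-1)r)^{-1/\delta}\big),$$
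and the expectation is finite. We conclude by letting $\lambda$ increase to $\lambda_*=(\gamma-1)^{1/\delta}\lambda_{\rm cr}$. \qed

\appendix

\section{Proof of Lemma \ref{gluelem}}\label{app}

By (\ref{deco}), $A$ is finite and strictly increasing, so it has a continuous inverse $U:[0,A(2L)]\to[0,2L]$. Put $C(u)=d(c(0),c(u))$ and $R_s=F_{U(s)}(s-A(U(s)-))$. Then $H=C\circ U+R$. The function $R$ is a sum of continuous functions with disjoint supports, and the sum converges uniformly by (\ref{deco}). Hence $H$ is continuous.

If $U(s)=U(s')=u$, then $d_H(s,s')=d_{F_u}(s-A(u-),s'-A(u-))$. Suppose that $U(s)<U(s')$. Since $R$ is nonnegative and vanishes at both ends of each interval $[A(u-),A(u)]$, the minimum of $H$ on $[s,s']$ is that of $C$ on $[U(s),U(s')]$. As $C$ codes $\bt$, we get
\begin{equation}\label{dist}
d_H(s,s')=R_s+d\big(c(U(s)),c(U(s'))\big)+R_{s'} .
\end{equation}
These two formulas identify $\cT_H$ with the grafted tree. Its mass measure is the sum of those of the $\cT_{F_u}$, so $H\in\Exc$. A leaf of $\bt$ has a single corner $u$, and $F_u=\zero$. It therefore remains a leaf, and $A(u)$ is its only preimage in $[0,\zeta)$. This proves $(i)$.

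Let $c(u)$ be a leaf. By (\ref{dist}), $d_H(A(u),s')=d(c(u),c(U(s')))+R_{s'}$ for all $s'$. Up to the cyclic time shift by $A(u)$, this is (\ref{glue}) for the origin $c(u)$, which proves $(ii)$.

Finally, the contour of $\bt_{u,h}$ is that of $\bt$ with the contour of $[0,h]$ inserted at time $u$. Along the inserted piece, its two end corners included, (\ref{glue}) produces $C(u)+F'\oplus e\oplus F''=C(u)+F_u$. Elsewhere nothing changes. This proves $(iii)$. \qed

\end{document}
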